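\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\Dom}{\mathscr{D}}
\newcommand{\Ef}{\mathscr{E}}
\newcommand{\Sf}{\mathscr{S}}
\newcommand{\Tf}{\mathscr{T}}
\newcommand{\U}{\mathcal{U}_A}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Mix}{\Omega_{\mathrm{mix}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\wn}[1]{\|#1\|_{\square}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
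\numberwithin{equation}{section}

\title[A short proof of the h-principle for IPM with viscosity jump]
{A short proof of the h-principle for the 2D incompressible porous media equation with viscosity jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mengual proved that, for every Atwood number $|A|<1$, a strict subsolution to the 2D IPM system gives rise to infinitely many weak solutions in $C_tL^\infty_{w*}$ which mix at every time and follow the subsolution on average. We give a short, self-contained proof of this h-principle with all its conclusions. Once the velocity of the lighter phase is frozen, the relaxed set becomes a convex cone whose generators are wave directions. A single bound on that velocity therefore cuts out a bounded set containing long wave segments, and the pinch singularity needs no separate treatment. The solutions are obtained by summing an almost orthogonal series of localized plane waves.
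\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Two incompressible fluids, of densities $\rho^+>\rho^-$ and viscosities $\mu^+,\mu^->0$, fill a porous medium $\Dom$ and move under gravity. Here $\Dom$ is either $\T^2$ or an open subset of $\R^2$ with impermeable boundary. The \textbf{phase} $\theta(t,x)$ equals $+1$ in the heavier fluid and $-1$ in the lighter one. In suitable units, the phase, the velocity $u$ and the pressure $p$ obey
\begin{equation}\label{IPM}\tag{$\mathrm{IPM}_A$}
\partial_t\theta+\nabla\cdot(\theta u)=0,\qquad
\nabla\cdot u=0,\qquad
u+A\theta u+\theta e_2=-\nabla p,
\end{equation}
where $e_2=(0,1)$. The last equation is Darcy's law, and the viscosity jump enters it through the \textbf{Atwood number}
$$A=\frac{\mu^+-\mu^-}{\mu^++\mu^-}\in(-1,1).$$

\textbf{The main results}.
We give a new proof of the h-principle of Mengual \cite[Thm.~2.1]{Men22}, restated below as Theorem~\ref{HP}, and of its two applications \cite[Thms.~1.1 and 1.2]{Men22}. The first application is non-uniqueness from the zero datum.

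\begin{thm}\label{thm:lack}
Let $|A|<1$ and $T>0$. On $\Dom=\R^2$ and on $\Dom=\T^2$, the system \eqref{IPM} has infinitely many weak solutions $(\theta,u)\in C(\R_+;L^\infty_{w*}(\Dom))$ such that $|\theta(t)|=1$ for $0<t<T$ and $\theta(t)=0$ at all other times.
\end{thm}

The second concerns the \textbf{unstable Muskat problem}, in which the heavier fluid starts on top. The solutions follow on average the profile $\Theta_A$ found by Otto \cite{Ott99} (cf.~Def.~\ref{def:mixing}).

\begin{thm}\label{thm:mixing}
Let $|A|<1$. On $\Dom=\R^2$ and on $\Dom=(-1,1)^2$, the system \eqref{IPM} has infinitely many $\Theta_A$-mixing solutions $(\theta,u)\in C(\R_+;L^\infty_{w*}(\Dom))$ with initial phase $\theta_0(x)=\operatorname{sgn}x_2$.
\end{thm}

The difficulty in the h-principle is to keep the velocity bounded. Convex integration adds plane waves to a subsolution without leaving a relaxed set of states $\U$. This set is unbounded, so one needs large bounded subsets in which every state can still oscillate with a definite amplitude. In \cite[\S4.2]{Men22} these subsets are the interiors of the lamination hulls of compact pieces of the constraint, and they are described by four coupled inequalities. Finding the oscillations there takes M\"obius coordinates, a separate study of the states where $\U$ pinches, and a case analysis that ends with the Lipschitz selection of a root of a quadratic equation. The solutions then come from a modification of the Baire category theorem of \cite{CFM19}.

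We do not ask the bounded set to be a hull. A relaxed state is a mixture of a heavy phase with velocity $v_+$ and a light phase with velocity $v_-$. It belongs to $\U$ exactly when $v_+$ lies in a disc that depends on $v_-$ alone, and not on the proportion of the phases. Consequently each slice $\{v_-=\mathrm{const}\}$ of $\U$ is a bounded convex cone over a disc, and the generators of this cone turn out to be wave directions. The set
$$\V=\{z\in\U\,:\,|v_-|<M\}$$
is a bounded union of whole slices, and in each slice we may oscillate parallel to a generator. This is all the geometry we need. It is followed by an elementary iteration, so the proof relies on no earlier convex integration theorem, and uses neither Baire category nor the div-curl lemma.

\medskip

\textbf{Organization of the paper}.
Section~\ref{sec:HP} reviews earlier work, states the h-principle and deduces Theorems~\ref{thm:lack} and~\ref{thm:mixing}. Section~\ref{sec:proof} proves the h-principle from one geometric lemma, which is established in Section~\ref{sec:relax}. Appendix~\ref{sec:Otto} verifies the subsolution for the flat interface.

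\section{H-principle for $(\mathrm{IPM}_A)$}\label{sec:HP}

As in \cite{CFG11,Sze12,Men22}, the flux $\theta u$ is treated as an independent unknown $m$. For a state $z=(\theta,u,m)\in\R\times\R^2\times\R^2$ put
$$q(z):=u+Am+\theta e_2,\qquad \PP(z):=u\cdot q(z).$$
Thus $q$ is linear and $\PP$ is a quadratic form. With $v^\perp=(-v_2,v_1)$, the system \eqref{IPM} consists of the constraint $m=\theta u$ and the linear equations
\begin{equation}\label{T}\tag{$\mathbf{T}_A$}
\partial_t\theta+\nabla\cdot m=0,\qquad\nabla\cdot u=0,\qquad\nabla^\perp\cdot q(z)=0.
\end{equation}
The \textbf{relaxed set} $\U$ of \cite{Men22} is the open set of states with $|\theta|<1$ and
\begin{equation}\label{rel}
|2(1-\theta A)(m-\theta u)+(1-\theta^2)(Au+e_2)|<(1-\theta^2)|Au+e_2|.
\end{equation}
Passing to the closure in \eqref{rel}, we see that
\begin{equation}\label{pure}
z\in\overline{\U},\quad|\theta|=1\qquad\Longrightarrow\qquad m=\theta u.
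\end{equation}

\textbf{Overview of earlier work}.
De Lellis and Sz\'ekelyhidi brought convex integration to fluid mechanics in \cite{DS09}, and showed in \cite{DS10} how to attain the constraint at every time. For $A=0$, C\'ordoba, Faraco and Gancedo \cite{CFG11} proved non-uniqueness. Sz\'ekelyhidi \cite{Sze12} then found the relaxation and its bounded versions, and related the flat subsolution to the work of Otto \cite{Ott99}. Curved interfaces were treated in \cite{CCF21,FS18,CFG25}. The mixing property \ref{HP:b} below was introduced in space-time by Castro, C\'ordoba and Faraco \cite{CCF21}. Its version at each time, and the estimate \ref{HP:c}, are due to Castro, Faraco and Mengual \cite{CFM19}.

Mengual \cite{Men22} proved the h-principle for all $|A|<1$, and identified $\overline{\U}$ as the lamination hull of the constraint. Recently Luna-Velasco and Mengual \cite{LM26} showed that it is also the $\Lambda$-convex hull and the weak relaxation, and constructed mixing solutions from curved unstable interfaces. They quote the h-principle from \cite{Men22} and work with the same bounded sets. We neither use nor reprove these characterizations of $\overline{\U}$.

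\medskip

\textbf{Sources of the present argument}.
Phase velocities are classical in two-phase flow, and analogous quotients appear in the relaxation of the inhomogeneous Euler equations \cite{GKS21}. Directions that keep one of them fixed already occur within the case analyses of \cite[\S\S2--3]{Sze12} and \cite[\S4.2]{Men22}, where they preserve one of the four inequalities. Our observation is that a bound on one phase velocity is the only restriction needed, and that the length of the segments then follows from the shape of the slices. The potential in Lemma~\ref{lem:wave} is that of \cite[Lemma~3.1]{Men22}, which extends \cite{CFG11,Sze12}. Strongly convergent iterations are a standard alternative to Baire category, see \cite{MS03} and \cite[\S5]{DS09}. To control all times at once we use a covering by balls in place of the shifted grids of \cite{DS10}.

\medskip

From now on $I$ is $[0,T]$ or $\R_+=[0,\infty)$, and $E(t)=\{x:(t,x)\in E\}$ denotes the time slice of a space-time set $E$. A \textbf{rectangle} is open, bounded and non-empty, with any orientation. On $\T^2$ it is understood to lie in some period square.

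\begin{defi}\label{def:sub}
A \textbf{subsolution} with initial phase $\theta_0$ is a bounded map $z\in C(I;L^\infty_{w*}(\Dom;\R^5))$ such that, for every $t\in I$, $z(t)$ takes values in $\overline{\U}$ and \eqref{T} holds in the form
\begin{equation}\label{weak}
\begin{gathered}
\int_0^t\!\!\int_\Dom(\theta\,\partial_t\phi+m\cdot\nabla\phi)\dif x\dif\tau
=\int_\Dom\theta(t)\phi(t)\dif x-\int_\Dom\theta_0\phi(0)\dif x,\\
\int_\Dom u(t)\cdot\nabla\phi(t)\dif x=0,\qquad
\int_\Dom q(z(t))\cdot\nabla^\perp\psi\dif x=0,
\end{gathered}
\end{equation}
for all $\phi\in C^1_c(\R_+\times\overline{\Dom})$ and $\psi\in C^1_c(\Dom)$. If moreover $m=\theta u$, we call $(\theta,u)$ a \textbf{weak solution} to \eqref{IPM}.

A \textbf{mixing zone} is a non-empty relatively open set $\Mix\subset(I\setminus\{0\})\times\Dom$. A subsolution is \textbf{strict} w.r.t.~$\Mix$ if $z\in C(\Mix;\U)$ and, for every $t$, $m=\theta u$ a.e.~outside $\Mix(t)$. It is \textbf{admissible} if in addition $|\theta|=1$ a.e.~outside $\Mix(t)$, for every $t$.
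\end{defi}

For $I=[0,T]$ boundedness follows from weak* continuity, so these are the notions of \cite{Men22}.

\begin{defi}\label{def:E}
Fix $\gamma\in[0,1)$ and functions $\Sf\in C([0,1];[0,1])$, $\Tf\in C(I;[0,1])$ that vanish exactly at $0$. The associated \textbf{error function} is
$$\Ef(t,R):=\Sf\Big(1\wedge\sup_{x\in R}\operatorname{dist}(x,\partial\Mix(t))\Big)\,\Tf(t)\,\frac{1\wedge|R|^\gamma}{|R|},$$
for rectangles $R\subset\Mix(t)$. Here $\wedge$ is the minimum and $\operatorname{dist}(x,\emptyset)=\infty$.
\end{defi}

\begin{thm}[H-principle]\label{HP}
Let $|A|<1$, let $\breve z$ be a strict subsolution w.r.t.~a mixing zone $\Mix$, and let $\Ef$ be an error function. Then \eqref{IPM} has infinitely many weak solutions $(\theta,u)$, with the same initial phase as $\breve z$, such that $z=(\theta,u,\theta u)$ has the following properties at every $t\in I$.
\begin{enumerate}[(a)]
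\item\label{HP:a} $z(t)=\breve z(t)$ outside $\Mix(t)$.
\item\label{HP:b} $|\theta(t)|=1$ a.e.~in $\Mix(t)$, and every non-empty bounded open $O\subset\Mix(t)$ contains both fluids:
$$\int_O(1-\theta(t))\dif x\int_O(1+\theta(t))\dif x>0.$$
\item\label{HP:c} For $\FF\in\{\mathrm{id},\PP\}$ and every rectangle $R\subset\Mix(t)$,
$$\Big|\frac1{|R|}\int_R[\FF(z)-\FF(\breve z)](t,x)\dif x\Big|\leq\Ef(t,R).$$
\end{enumerate}
If $\breve z$ is admissible, then also $\theta\in C(I;L^p_{\mathrm{loc}}(\Dom;\{-1,1\}))$ for all $1\leq p<\infty$.
\end{thm}

Both applications use the subsolutions proposed in \cite{Men22}.

\begin{proof}[Proof of Theorem~\ref{thm:lack}]
Let $\breve z=(0,0,-\frac12\sin(\pi t/T)e_2)$ for $t\leq T$ and $\breve z=0$ afterwards. It satisfies \eqref{weak} with $\theta_0=0$, and it satisfies \eqref{rel} for $0<t<T$. Apply Theorem~\ref{HP} with $I=\R_+$ and $\Mix=(0,T)\times\Dom$.
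\end{proof}

For the flat interface put $G(s):=\frac{1-s^2}{1-As}$ and $c^\pm:=\frac{2}{1\mp A}$. Otto's profile is the rarefaction wave of $\partial_t\Theta=\partial_{x_2}G(\Theta)$, namely $\Theta_A=\pm1$ for $\pm x_2\geq c^\pm t$ and
\begin{equation}\label{Theta}
\Theta_A(t,x_2)=\frac{x_2+At}{t+Ax_2+\sqrt{(1-A^2)t(t+Ax_2)}},\qquad -c^-t<x_2<c^+t.
\end{equation}

\begin{defi}\label{def:mixing}
Let $0<\alpha<1$. On $\R^2$ set $\breve\theta(t,x)=\Theta_A(\alpha t,x_2)$. On $(-1,1)^2$ use the same formula until the fan reaches a wall, and continue it by \eqref{box}. A \textbf{$\Theta_A$-mixing solution} is a weak solution that satisfies the conclusions of Theorem~\ref{HP} for
\begin{equation}\label{flat}
\breve z=(\breve\theta,\,0,\,-\alpha G(\breve\theta)e_2),\qquad\Mix=\{t>0,\ |\breve\theta|<1\}.
\end{equation}
\end{defi}

In particular, the averages of $\theta$, $u$, $\theta u$ and $\PP(z)$ over a rectangle in $\Mix(t)$ are within $\Ef$ of those of $\breve\theta$, $0$, $\breve m$ and $0$, respectively.

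\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
By Proposition~\ref{prop:flat}, \eqref{flat} is an admissible subsolution on $I=\R_+$ with initial phase $\operatorname{sgn}x_2$. Apply Theorem~\ref{HP}.
\end{proof}

\section{Proof of the h-principle}\label{sec:proof}

We write $y=(t,x)$, and we oscillate only in the directions
$$\Lambda:=\{\bar z=(\bar\theta,\bar u,\bar m)\in\R^5\,:\,\bar\theta=1,\ \PP(\bar z)=0\}.$$

\begin{lemma}[Localized plane waves]\label{lem:wave}
Let $\bar z\in\Lambda$ and $\chi\in C_c^\infty(\R^3)$. There are $\xi\in\R\times\Sp^1$ and smooth solutions $W_k$ to \eqref{T}, supported in $\operatorname{supp}\chi$, such that, uniformly as $k\to\infty$,
$$W_k(y)=\bar z\,\chi(y)\cos(k\xi\cdot y)+O(k^{-1}).$$
\end{lemma}

\begin{proof}
For any smooth $\phi$ and $\psi$, the field
$$W=\big(\Delta\phi,\ -\nabla^\perp(\partial_{x_1}\phi+A\psi),\ \nabla^\perp\psi-\partial_t\nabla\phi\big)$$
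solves \eqref{T}. Indeed, the first two equations are immediate, and $q(W)=\nabla(\partial_{x_2}\phi-A\partial_t\phi)$. Since $\bar u\cdot q(\bar z)=0$, there is $\nu\in\Sp^1$ with $\bar u\cdot\nu=q(\bar z)\cdot\nu^\perp=0$. Take
$$\xi=(-\bar m\cdot\nu,\nu),\qquad
\phi=-k^{-2}\chi\cos(k\xi\cdot y),\qquad
\psi=k^{-1}(\bar m\cdot\nu^\perp)\chi\sin(k\xi\cdot y).$$
Up to $O(k^{-1})$, the resulting $W$ is $\chi\cos(k\xi\cdot y)$ times
$$\big(1,\ -((e_2+A\bar m)\cdot\nu^\perp)\nu^\perp,\ (\bar m\cdot\nu^\perp)\nu^\perp+(\bar m\cdot\nu)\nu\big).$$
The last entry is $\bar m$, and by the choice of $\nu$ the middle one is $(\bar u\cdot\nu^\perp)\nu^\perp=\bar u$.
\end{proof}

The geometric input is the next lemma, which is proved in Section~\ref{sec:relax}.

\begin{lemma}[Long segments]\label{lem:segment}
For every $N>0$ there is a bounded open set $\V$, with $\{z\in\U:|u|\leq N\}\subset\V\subset\U$, such that each $z\in\V$ has a direction $\bar z\in\Lambda$ for which
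$$z+\lambda\bar z\in\V\qquad\text{whenever }|\lambda|\leq\tfrac14(1-\theta^2).$$
\end{lemma}

Functions supported in $\Mix$ will be extended by zero. We measure their weak size by
$$\wn{f}:=\sup_{t\in I}\,\sup_{R}\Big|\int_Rf(t,x)\dif x\Big|,$$
where $R$ runs over all rectangles of $\R^2$ (or $\T^2$). On $\R\times\T^2$, balls are always taken small enough to be identified with Euclidean ones.

\begin{lemma}\label{lem:RL}
Let $g(t,x)$ be continuous for $t\in I$, with compact support in a ball, and let $\xi=(\xi_0,\nu)\in\R\times\Sp^1$. Then $\wn{g\cos(k\xi\cdot y)}\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $g$ is smooth in $x$ with bounded gradient. Then
$$k\,g\cos(k\xi\cdot y)=\nabla\cdot\big(\nu g\sin(k\xi\cdot y)\big)-(\nu\cdot\nabla g)\sin(k\xi\cdot y).$$
The length of $\partial R\cap\operatorname{supp}g(t)$ is bounded independently of $t$ and $R$. By the divergence theorem, the integral over $R$ of the right-hand side is therefore bounded independently of $t$, $R$ and $k$.
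\end{proof}

These three lemmas give one step of the iteration. It produces a perturbation that is weakly small, but whose $L^2$ norm controls $1-\theta^2$ at every time.

\begin{prop}\label{prop:step}
Let $\V$ be as in Lemma~\ref{lem:segment} and $z\in C(\Mix;\V)$. Let $K\subset\Mix$ be compact, $\mathcal G\subset C(\Mix;\R^5)$ finite and $\varepsilon>0$. There is a smooth solution $w$ to \eqref{T} on $I\times\Dom$, with compact support in $\Mix$, such that $z+w\in C(\Mix;\V)$ and:
\begin{enumerate}[(i)]
\item\label{s:1} $\wn{w}\leq\varepsilon$, and $\wn{g\cdot w}\leq\varepsilon$ for all $g\in\mathcal G$.
\item\label{s:2} For $\FF\in\{\mathrm{id},\PP\}$, every $t$ and every rectangle $R\subset\Mix(t)$,
$$\Big|\int_R[\FF(z+w)-\FF(z)](t,x)\dif x\Big|\leq\varepsilon|R|\,\Ef(t,R).$$
\item\label{s:3} For every $t$ and every rectangle $R\subset K(t)$,
$$\int_R(1-\theta(t)^2)^2\dif x\leq128\int_R|w(t)|^2\dif x+\varepsilon.$$
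\end{enumerate}
\end{prop}

\begin{proof}
\textit{Step 1. Construction}.
At each $y\in K$, Lemma~\ref{lem:segment} gives a compact segment in the open set $\V$, centred at $z(y)$. By continuity of $z$ and compactness, we can cover $K$ by finitely many open balls $B_j\Subset\Mix$, with centres $y_j$, and find $\bar z_j\in\Lambda$ and $\sigma>0$ so that, with $\lambda_j:=\frac14(1-\theta(y_j)^2)$,
\begin{equation}\label{room}
1-\theta(y)^2\leq8\lambda_j,\qquad z(y)+\lambda\bar z_j+h\in\V
\qquad(y\in B_j,\ |\lambda|\leq\lambda_j,\ |h|\leq\sigma).
\end{equation}
If $I=[0,T]$, a ball may stick out beyond $t=T$. In that case these conditions refer to its part in $\{t\leq T\}$, and everything constructed below is restricted to $t\leq T$.

Let $\Sigma$ be the open $\delta$-neighbourhood of $\bigcup_j\partial B_j$. A plane meets a spherical shell of radii $r\pm\delta$ in a set of area at most $4\pi r\delta$. So we can fix $\delta>0$ with
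\begin{equation}\label{thin}
|\Sigma(t)|\leq\varepsilon/2\qquad\text{for every }t.
\end{equation}
The open sets $Q_j:=B_j\setminus\bigcup_{i<j}\overline{B_i}$ are disjoint, and the compact sets $Q_j\setminus\Sigma$ cover $K\setminus\Sigma$. Choose $\chi_j\in C_c^\infty(Q_j;[0,1])$ equal to $1$ on $Q_j\setminus\Sigma$. Applying Lemma~\ref{lem:wave} to each pair $\bar z_j$, $\lambda_j\chi_j$ and adding, we get solutions to \eqref{T} of the form
\begin{equation}\label{Wk}
W_k=\sum_j\lambda_j\bar z_j\chi_j\cos(k\xi_j\cdot y)+O(k^{-1}).
\end{equation}
They are supported in the fixed compact set $L:=\bigcup_j\operatorname{supp}\chi_j\subset\Mix$. By \eqref{room}, $z+W_k$ is $\V$-valued for large $k$. We show that $w=W_k$ satisfies \ref{s:1}--\ref{s:3} for large $k$. Below, $o(1)$ is uniform in $t$ and $R$.

\textit{Step 2. Weak smallness}.
Property \ref{s:1} follows from \eqref{Wk} and Lemma~\ref{lem:RL}. Since the $\chi_j$ have disjoint supports and $\PP(\bar z_j)=0$, we have $\PP(W_k)=O(k^{-1})$, and so
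$$\PP(z+W_k)-\PP(z)=D\PP(z)\cdot W_k+O(k^{-1})\qquad\text{on }L.$$
Hence, for both choices of $\FF$, the function $f_k:=\FF(z+W_k)-\FF(z)$ satisfies $\wn{f_k}\to0$, again by Lemma~\ref{lem:RL}. Also $|f_k|\leq C$, because $\V$ is bounded. As $a\wedge b\leq a^{1-\gamma}b^\gamma$ and $\gamma<1$, it follows that
$$\Big|\int_Rf_k(t)\dif x\Big|\leq\wn{f_k}\wedge C|R|\leq o(1)\,(1\wedge|R|^\gamma).$$
This integral vanishes unless $R$ meets $L(t)$. When it does, the factors $\Sf$ and $\Tf$ in $\Ef(t,R)$ are bounded below by a positive constant, because $L$ is a compact subset of $\Mix$. This proves \ref{s:2}.

\textit{Step 3. The gain}.
The square of the first component of $W_k$ is
$$\tfrac12\sum_j\lambda_j^2\chi_j^2\,\big(1+\cos(2k\xi_j\cdot y)\big)+O(k^{-1}).$$
By \eqref{room}, $(1-\theta^2)^2\leq64\sum_j\lambda_j^2\chi_j^2$ on $K\setminus\Sigma$. Using \eqref{thin} and then Lemma~\ref{lem:RL}, we find for $R\subset K(t)$
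$$\int_R(1-\theta^2)^2\dif x
\leq64\int_R\sum_j\lambda_j^2\chi_j^2\dif x+\frac\varepsilon2
\leq128\int_R|W_k|^2\dif x+\frac\varepsilon2+o(1).$$
This proves \ref{s:3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{HP}]
\textit{Step 1. The iteration}.
Take $\V$ from Lemma~\ref{lem:segment} with $N>\sup_t\|\breve u(t)\|_\infty$, so that $\breve z\in C(\Mix;\V)$. Fix $\eta\in(0,1]$ and non-empty compact sets $K_1\subset K_2\subset\dots\subset\Mix$ such that every compact subset of $\Mix$ lies in one of them. Set $z_1:=\breve z$. Given $z_1,\dots,z_n$, put
$$\delta_n:=\min_{j\leq n}\,\min_{K_j}\,(1-|\theta_j|)\in(0,1],\qquad\varepsilon_n:=2^{-n}\eta\,\delta_n.$$
Let $w_n$ be given by Proposition~\ref{prop:step} for $z_n$, $K_n$, $\mathcal G=\{w_1,\dots,w_{n-1}\}$ and $\varepsilon_n$, and set $z_{n+1}:=z_n+w_n$. Each $z_n$ is a subsolution with the same initial phase as $\breve z$. It is $\V$-valued in $\Mix$ and equals $\breve z$ outside, so the sequence is uniformly bounded.

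\textit{Step 2. Strong convergence at every time}.
Fix $t\in I$ and a rectangle $R$, and let $\|\cdot\|$ be the norm of $L^2(R)$ at time $t$. By \ref{s:1}, the scalar product of $w_n$ and $w_j$ is at most $2^{-n}$ in absolute value when $j<n$. Expanding the square, we get for $a\leq b$
$$\bigg|\,\|z_{b+1}-z_a\|^2-\sum_{n=a}^b\|w_n\|^2\bigg|\leq2\sum_{n\geq a}n2^{-n}.$$
With $a=1$, the uniform bound on $z_n$ gives $\sum_n\|w_n\|^2<\infty$. With $a\to\infty$, the same inequality then shows that the sequence is Cauchy. Hence, for every $t$, $z_n(t)$ converges in $L^2$ on bounded sets to some $z(t)$ with values in $\overline{\U}$. The limit is bounded and satisfies \ref{HP:a}. Moreover, by \ref{s:1},
\begin{equation}\label{tail}
\wn{z-z_n}\leq\sum_{l\geq n}\varepsilon_l\leq2^{1-n}\eta\,\delta_n.
\end{equation}
So $t\mapsto\int_{R\cap\Dom}z(t)\dif x$ is a uniform limit of continuous functions. The indicators of the sets $R\cap\Dom$ span a dense subspace of $L^1(\Dom)$, and therefore $z\in C(I;L^\infty_{w*})$. The identities \eqref{weak} pass to the limit by dominated convergence.

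\textit{Step 3. Properties of the limit}.
Let $R\Subset\Mix(t)$ be a rectangle. For large $n$ we have $R\subset K_n(t)$, and \ref{s:3} gives
$$\int_R(1-\theta_n(t)^2)^2\dif x\leq128\|w_n\|^2+\varepsilon_n\longrightarrow0.$$
Thus $|\theta(t)|=1$ a.e.~in $\Mix(t)$, and $m=\theta u$ there by \eqref{pure}. Outside $\Mix(t)$ the latter holds by hypothesis, so $(\theta,u)$ is a weak solution. Now take $n$ so large that also $2^{1-n}<|R|$. By \eqref{tail},
$$\int_R(1\pm\theta(t))\dif x\geq\int_R(1\pm\theta_n(t))\dif x-2^{1-n}\delta_n\geq\delta_n(|R|-2^{1-n})>0.$$
Every non-empty open $O\subset\Mix(t)$ contains such a rectangle, which proves \ref{HP:b}. To get \ref{HP:c}, add the estimates \ref{s:2} over $n$, and use $\sum_n\varepsilon_n\leq1$ together with the strong convergence.

Since $|\theta|=1>|\breve\theta|$ in $\Mix$, we have $z\neq\breve z$, and \eqref{tail} gives $0<\wn{z-\breve z}\leq\eta$. As $\eta$ can be arbitrarily small, we obtain infinitely many solutions.

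Finally, suppose that $\breve z$ is admissible. Then $|\theta(t)|=1$ a.e.~in $\Dom$ for every $t$. For bounded open $O\subset\Dom$, weak* continuity yields
$$\int_O|\theta(t)-\theta(s)|^2\dif x=2\int_O\theta(t)\,(\theta(t)-\theta(s))\dif x\longrightarrow0\qquad\text{as }s\to t.$$
Since $\theta$ is bounded, it is continuous in $L^p(O)$ for every finite $p$.
\end{proof}

\section{The relaxation}\label{sec:relax}

The state of a pure phase moving with velocity $v$ is $Z_\pm(v):=(\pm1,v,\pm v)$. Any state with $|\theta|<1$ is a mixture of the two pure phases in exactly one way:
\begin{equation}\label{mixture}
z=\frac{1+\theta}2Z_+(v_+)+\frac{1-\theta}2Z_-(v_-),\qquad v_\pm=\frac{u\pm m}{1\pm\theta}.
\end{equation}
We call $v_\pm$ the \textbf{phase velocities} of $z$. For $v\in\R^2$ put
$$v^\sharp:=\frac{(1-A)v-2e_2}{1+A},\qquad
\Disc(v):=\{b\in\R^2\,:\,(b-v)\cdot(b-v^\sharp)<0\}.$$
Thus $\Disc(v)$ is the open disc with diameter $[v,v^\sharp]$, and it is empty if $v=v^\sharp$. Since $q(Z_+(b)-Z_-(v))=(1+A)(b-v^\sharp)$, we have
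\begin{equation}\label{Thales}
\PP(Z_+(b)-Z_-(v))=(1+A)\,(b-v)\cdot(b-v^\sharp).
\end{equation}

\begin{lemma}\label{lem:disc}
A state with $|\theta|<1$ belongs to $\U$ if and only if $v_+\in\Disc(v_-)$.
\end{lemma}

\begin{proof}
Let $d:=v_+-v_-$. By \eqref{mixture},
$$2u=v_++v_-+\theta d,\qquad 2(m-\theta u)=(1-\theta^2)d.$$
Hence \eqref{rel} is equivalent to
\begin{equation}\label{rel2}
|(1-\theta A)d+(Au+e_2)|<|Au+e_2|.
\end{equation}
After squaring and dividing by $1-\theta A>0$, this reads $d\cdot\big((1-\theta A)d+2Au+2e_2\big)<0$. In the second factor $\theta$ cancels, and what remains is $d+A(v_++v_-)+2e_2=(1+A)(v_+-v_-^\sharp)$.
\end{proof}

So the states of $\U$ with a given $v_-$ form the cone with vertex $Z_-(v_-)$ and base $Z_+(\Disc(v_-))$. By \eqref{Thales}, $\PP$ vanishes on the directions of its generators (cf.~Fig.~\ref{fig:cone}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
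\filldraw[fill=black!7] (0,0)--(-2.4,3)--(2.4,3)--cycle;
\draw[dashed] (0,0)--(0.6,3);
\draw[very thick] (0,1.125)--(0.6,1.875);
\fill (0,0) circle (1.5pt) node[below] {$Z_-(v_-)$};
\fill (0.6,3) circle (1.5pt) node[above] {$Z_+(v_+)$};
\fill (2.4,3) circle (1.5pt) node[above] {$Z_+(b)$};
\fill (0.3,1.5) circle (1.8pt) node[left=3pt] {$z$};
\node[left] at (-2.6,3) {$\theta=1$};
\node[left] at (-2.6,0) {$\theta=-1$};
\end{tikzpicture}
\caption{A plane section of the slice $\{v_-=\mathrm{const}\}$ of $\U$. The segment through $z$ is parallel to the nearer generator.}
\label{fig:cone}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:segment}]
Fix $M>N+\frac{2(N+1)}{1-|A|}$ and consider the open set
$$\V:=\{z\in\U\,:\,|v_-|<M\}.$$
On $\V$ the velocity $v_-$ is bounded, hence so is $v_+\in\Disc(v_-)$, and hence so is $z$. If $z\in\U$ and $|u|\leq N$, then \eqref{rel2} gives $|d|\leq\frac{2(N+1)}{1-|A|}$. Since $v_-=u-\frac{1+\theta}2d$, such a state lies in $\V$.

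Now let $z\in\V$, and let $c$ and $r>0$ be the centre and radius of $\Disc(v_-)$. Write $v_+=c+se$ with $|e|=1$ and $0\leq s<r$, and set
$$b:=c+re,\qquad\bar z:=\tfrac12\big(Z_+(b)-Z_-(v_-)\big).$$
As $b\in\partial\Disc(v_-)$, \eqref{Thales} shows that $\bar z\in\Lambda$. Let $|\lambda|\leq\frac14(1-\theta^2)$, so that $|\lambda|<\frac12(1-|\theta|)$ and $|\theta+\lambda|<1$. Since $Z_+$ is affine,
$$z+\lambda\bar z=\frac{1+\theta+\lambda}2Z_+(c+s_\lambda e)+\frac{1-\theta-\lambda}2Z_-(v_-),
\qquad r-s_\lambda=\frac{1+\theta}{1+\theta+\lambda}\,(r-s).$$
The last fraction lies in $(0,2)$. Hence $0<r-s_\lambda<2r$, that is, $c+s_\lambda e\in\Disc(v_-)$. The velocity $v_-$ has not changed, so $z+\lambda\bar z\in\V$ by Lemma~\ref{lem:disc}.
\end{proof}

This completes the proof of Theorem~\ref{HP}.

\begin{Rem}
The radius of $\Disc(v_-)$ is $|Av_-+e_2|/(1+A)$. The pinch singularity found in \cite{Men22} is thus the slice $Av_-+e_2=0$, where the cone shrinks to a segment. It causes no difficulty here, because the range of $\lambda$ does not depend on the radius.
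\end{Rem}

\appendix

\section{The flat subsolution}\label{sec:Otto}

The continuation of $\Theta_A$ in the square is obtained in \cite[\S B.1]{Men22} by solving the Rankine--Hugoniot equations for two free boundaries. The Hopf formula gives it in closed form. On $[-1,1]$ we have
$$G'(s)=\frac{As^2-2s+A}{(1-As)^2},\qquad
G''(s)=-\frac{2(1-A^2)}{(1-As)^3}<0,\qquad
G'(\pm1)=\mp c^\pm.$$
For $t\geq0$ consider the Lipschitz function
$$\Psi(t,x_2):=\max_{|s|\leq1}\big(sx_2+tG(s)\big).$$
Away from the origin the maximizer is unique and continuous. Solving $x_2+tG'(s)=0$ shows that it is $\Theta_A(t,x_2)$, as given in \eqref{Theta}. Therefore $\partial_{x_2}\Psi=\Theta_A$ and $\partial_t\Psi=G(\Theta_A)$. Also $\Psi\geq|x_2|$, with equality at $t=0$. On the square we define
\begin{equation}\label{box}
\breve\theta(t,x):=
\begin{cases}
\Theta_A(\alpha t,x_2)&\text{if }\Psi(\alpha t,x_2)<2-|x_2|,\\
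-\operatorname{sgn}x_2&\text{otherwise},
\end{cases}
\end{equation}
with the convention $\operatorname{sgn}0=1$. Since $\Psi(t,x_2)\geq tG(0)=t$, the heavier fluid lies entirely below the lighter one once $\alpha t\geq2$.

\begin{prop}\label{prop:flat}
For $\Dom=\R^2$ or $(-1,1)^2$ and $0<\alpha<1$, \eqref{flat} defines an admissible subsolution on $\R_+$ with initial phase $\operatorname{sgn}x_2$.
\end{prop}

\begin{proof}
The set $\Mix$ is open and $\breve z$ is continuous on it. There \eqref{rel} reduces to $|1-2\alpha|<1$. Outside, $\breve z=(\pm1,0,0)\in\overline{\U}$.

For fixed $t$, the function $\Psi(\alpha t,x_2)+|x_2|$ is strictly monotone on each side of $x_2=0$, so it takes the value $2$ at most twice. Hence, on either domain, $\breve z(s,x)\to\breve z(t,x)$ for a.e.~$x$ as $s\to t$. This gives weak* continuity.

The last two identities in \eqref{weak} hold because $\breve u=0$ and $q(\breve z)$ is vertical and independent of $x_1$. For the first one, let
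$$H:=\Psi(\alpha t,x_2)-1\quad\text{on }\R^2,\qquad
H:=\big(\Psi(\alpha t,x_2)\wedge(2-|x_2|)\big)-1\quad\text{on }(-1,1)^2.$$
This function is Lipschitz, and in the second case it vanishes at $x_2=\pm1$. Since $G(\pm1)=0$, we have $\breve\theta=\partial_{x_2}H$ and $\breve m=-\partial_tH\,e_2$ almost everywhere. For smooth test functions, integration by parts in $x_2$ gives
$$\int_0^t\!\!\int_\Dom(\breve\theta\,\partial_t\phi+\breve m\cdot\nabla\phi)\dif x\dif\tau
=-\int_0^t\!\!\int_\Dom\partial_t(H\,\partial_{x_2}\phi)\dif x\dif\tau
=\Big[\int_\Dom\breve\theta\phi\dif x\Big]_0^t.$$
This extends to $C^1$ test functions by density, and $\breve\theta(0)=\operatorname{sgn}x_2$.
\end{proof}

\end{document}
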